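# Markov covariant measures on SLE: a classification for all subcritical exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** The natural parametrization of SLE$_\kappa$ is characterized by a Markov covariance property with exponent $d=1+\kappa/8$. We replace $d$ by an arbitrary exponent $\alpha>0$. Below an explicit threshold $\alpha_*>d$ we construct a diffuse solution $m_\alpha$, and we describe all solutions by a Lévy–Khintchine formula. No scale invariance is assumed. For $\kappa<4$ no moment is assumed either, which answers a question of Lawler and Sheffield in that range. For $4\le\kappa<8$ we assume a truncated first moment. For $\alpha\ge\alpha_*$ there is no nonzero solution with locally finite mean.

## 1. Introduction

### Setting

Fix $\kappa\in(0,8)$ and put $a=2/\kappa$, $d=1+\kappa/8$. Let $W$ be a standard Brownian motion in a filtration $(\mathcal F_t)$, and let $g_t:H_t\to\mathbb H$ solve $\partial_tg_t=a/(g_t-W_t)$. Put $f_t(z)=g_t^{-1}(z+W_t)$. Then $\eta(t)=f_t(0+)$ is chordal SLE$_\kappa$.

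A superscript $t$ denotes objects built from $W^t=W_{t+\cdot}-W_t$, so $f_{t+u}=f_t\circ f^t_u$. Call $t>0$ *fresh* if $\eta(t)\in H_u$ for all $u<t$. For $\kappa\le4$ all times are fresh. Since $\eta$ is injective on fresh times, a measure $m$ on fresh times is also a measure on the curve. We write $m[K]=m\{t:\eta(t)\in K\}$.

**Definition.** Let $\alpha>0$. A *Markov $\alpha$-measure* is a random measure $m$ on $(0,\infty)$ such that:

1. almost surely, $m$ is carried by fresh times and $m[K]<\infty$ for all compact $K\subset\mathbb H$;
2. $m|_{(0,t]}$ is $\mathcal F_t$-measurable;
3. for each $t$, with $m^t(du)=|f_t'(\eta^t(u))|^{-\alpha}\,m(t+du)$, the pair $(W^t,m^t)$ is independent of $\mathcal F_t$ and has the law of $(W,m)$.

Its *intensity* is the measure $K\mapsto\mathbb E\,m[K]$. We allow $m$ to depend on extra randomness.

### Previous results

The natural parametrization $\Theta$ was constructed by Lawler–Sheffield [LS] and Lawler–Zhou [LZ]. Lawler–Rezaei [LR] identified it with Minkowski content.

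Lawler and Sheffield characterized $\Theta$ assuming $\alpha=d$, adaptedness, scale covariance and finite expectation [LS, Proposition 2.2, arXiv numbering]. In the remark after that proposition they ask whether almost sure finiteness can replace finite expectation.

For $\kappa<4$, Benoist [B] realized $\Theta$ as an expectation of quantum length, and gave a free field argument for the characterization. That argument takes a multiplicative chaos over the unknown measure, so it needs this chaos to be nondegenerate. His construction was extended to $\kappa\in(4,8)$ by Miller–Schoug [MiS] and to $\kappa=4$ by Margarint–Schoug [MaS]. Powell–Sepúlveda [PS] found the constant relating quantum length to chaos over conformal Minkowski content. These results all concern the exponent $\alpha=d$.

In [B, MiS, MaS] the characterization is stated without condition 2. Some such condition is needed, because $(2+\sin(W_{t+1}-W_t))\,\Theta(dt)$ satisfies conditions 1 and 3.

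### New results

For $r\in[0,2a+\frac12)$ set
$$\lambda=\frac{r(4a+2-r)}{4a},\quad \zeta=\frac{r(4a-r)}{4a},\quad q=2a+\tfrac12-r,\quad \beta=\frac{1-2q}{1+2q}.$$
The map $r\mapsto\lambda$ increases onto an interval $[0,\lambda_c)$. We regard $r,\zeta,q,\beta$ as functions of the exponent $\lambda$. A computation gives
$$\Delta:=2-\zeta-\lambda\beta=2-\frac{r^2}{4a(2a+1-r)}.$$
Hence $\Delta>0$ exactly when $\lambda<\alpha_*$, where
$$\alpha_*=\frac{\sqrt{8+\kappa}\,\big(\sqrt{8+\kappa}-2\big)^2}{\kappa}\in(d,\lambda_c).$$
The exponent $d$ corresponds to $r=1$.

**Theorem A (existence).** Let $0<\alpha<\alpha_*$. As $y\downarrow0$, the measures
$$y^{-\zeta(\alpha)}|f_t'(iy)|^\alpha\,dt\;\delta_{f_t(iy)}(dz)\tag{1}$$
converge in probability, vaguely on $[0,\infty)\times\mathbb H$, to a measure $m_\alpha(dt)\,\delta_{\eta(t)}(dz)$. Here $m_\alpha$ is a diffuse Markov $\alpha$-measure determined by $\eta$, with intensity
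$$G_\alpha(dz)=c_\alpha(\operatorname{Im}z)^{-\zeta}(\sin\arg z)^{4a-r}\,d^2z,\qquad c_\alpha>0 .$$
The measure $m_d$ is a constant multiple of $\Theta$. Distinct exponents give almost surely mutually singular measures.

**Theorem B (classification).** Let $0<\alpha<\alpha_*$ and let $m$ be a Markov $\alpha$-measure. If $\kappa\ge4$, assume also that
$$\mathbb E\int\frac{\mathbf 1_K(\eta(t))}{\max(1,m\{t\})}\,m(dt)<\infty\quad\text{for all compact }K\subset\mathbb H.\tag{T}$$
Then there are a unique constant $c\ge0$ and a unique deterministic measure $\rho$ on $(0,1)$, with $\int\frac{\rho(d\theta)}{\theta(1-\theta)}<\infty$, such that
$$m=c\,m_\alpha+\sum_i x_i\delta_{t_i},$$
where, given $\eta$, the points $(t_i,x_i)$ form a Poisson process with intensity
$$\Gamma(dt,dx)=\int_{(0,1)}\rho(d\theta)\;m_{\theta\alpha}(dt)\;x^{-1-\theta}dx .\tag{2}$$
Conversely, every such pair $(c,\rho)$ defines a Markov $\alpha$-measure satisfying (T).

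Call $m$ *scale covariant* if $(RW_{\cdot/R^2},\,R^\alpha m(R^{-2}\,\cdot))$ has the law of $(W,m)$ for all $R>0$.

**Corollary C.** In the setting of Theorem B:

(a) If $m$ is diffuse, or is determined by $\eta$, or has locally finite intensity, then $m=c\,m_\alpha$.

(b) If $m\neq0$ is scale covariant, then $\alpha\ge d$. For $\alpha=d$, $m$ is a multiple of $\Theta$. For $\alpha>d$, $m(0,t]$ is an independent $(d/\alpha)$-stable subordinator evaluated at time $\Theta(0,t]$.

**Theorem D (sharpness).** For $\alpha\ge\alpha_*$, every Markov $\alpha$-measure with locally finite intensity is zero.

For $\alpha=d$ and $\kappa<4$, Corollary C(a) answers the question of [LS]. It also gives the characterization in [B] for every adapted diffuse measure, with no assumption on its chaos. Theorem B shows that even at $\alpha=d$ there is an infinite-dimensional family of atomic solutions, built from the measures $m_\lambda$ with $\lambda<d$.

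We do not know whether (T) is automatic for $\kappa\ge4$. We do not classify solutions of infinite mean for $\alpha\ge\alpha_*$.

The reverse flow martingales below come from [RS, L]. Second moments on good events were used in [L, VL2] to compute Hausdorff dimensions, and in [Be] to construct chaos. Identifying a diffuse measure from its conditional intensity is the method of [LS]. The form of the answer parallels the fixed points of the smoothing transform [DL]. The main new step is Proposition 1, which is uniform over all concave truncations.

## 2. The backward flow

We use the standard derivative bound for $\kappa\ne8$ [RS, VL1]. There is $\beta_0<1$ such that almost surely, for every $T$,
$$\sup_{t\le T,\ 0<y\le1}y^{\beta_0}|f_t'(iy)|<\infty.\tag{3}$$
In particular $f_t(iy)\to\eta(t)$ locally uniformly in $t$.

For fixed $t$ and $z\in\mathbb H$, the path $Z_v=f_v^{t-v}(z)$, $0\le v\le t$, solves
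$$dZ_v=-\frac a{Z_v}\,dv+dB_v,\qquad B_v=W_t-W_{t-v}.\tag{4}$$
It ends at $f_t(z)$. Write $Z=e^{as}(\sinh J+i)$, and call $s$ the *level*. Let $\ell=\log|(f_v^{t-v})'(z)|$. The level increases with $v$. Using it as the clock, Itô's formula gives
$$dv=|Z|^2ds,\qquad dJ=-(2a+\tfrac12)\tanh J\,ds+d\tilde B_s,\qquad d\ell=a(1-2\operatorname{sech}^2J)\,ds.$$
Let $P_x$ be the law of $\omega_s=(s,J_s,\ell_s)$ started from $x\in\mathbb R^3$.

For $\lambda\in[0,\lambda_c)$ put
$$h_\lambda(s,J,\ell)=e^{\lambda\ell+a\zeta s}\cosh^rJ .$$
Then $dh_\lambda=h_\lambda\, r\tanh J\,d\tilde B$, so $h_\lambda(\omega_s)$ is a martingale. Let $P^\lambda_x$ be the tilted law. Under it,
$$dJ=-q\tanh J\,ds+d\hat B_s .$$
This diffusion converges in total variation to its reversible law $\pi_\lambda(dJ)\propto\cosh^{-2q}J\,dJ$. Its hitting time $T_0$ of $0$ has mean at most $C(1+|J_0|)$. Also $\pi_\lambda(1-2\operatorname{sech}^2)=\beta$.

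**Positive association.** Two copies of $|J|$ can be coupled to stay ordered, by merging them when they meet. So on a finite time grid, $|J|$ started from a fixed point is an increasing function of independent uniform variables. Harris's inequality [H] then shows that two bounded decreasing functionals of $|J|$ are positively correlated, while an increasing one and a decreasing one are negatively correlated. By approximation this holds for continuous monotone functionals on a bounded interval, and for indicators of their sublevel and superlevel sets. Note that the increments of $\ell$ are increasing functionals of $|J|$.

**First moments.** Let $y=e^{as_0}$, and let $\omega^{(t)}$ be the path associated with $t$ and $z=iy$. Fubini's theorem and the changes of clock and of measure give, for $F\ge0$,
$$y^{-\zeta}\,\mathbb E\int_0^\infty|f_t'(iy)|^\lambda F(\omega^{(t)})\,dt=\int_{s_0}^\infty e^{(2-\zeta)a\sigma}E^\lambda_{(s_0,0,0)}\big[\cosh^{2-r}(J_\sigma)\,F(\omega|_{[s_0,\sigma]})\big]\,d\sigma.\tag{5}$$
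Define a measure on $\mathbb H$ by
$$G_\lambda=e^{(2-\zeta)as}\cosh^{2-r}(J)\;\pi_\lambda(dJ)\,ds .\tag{6}$$
Since $d^2z=ae^{2as}\cosh J\,dJ\,ds$ and $\sin\arg z=\operatorname{sech}J$, this has the form stated in Theorem A.

Finally, let $K_n=\{z:|s|\le n,\ |J|\le n\}$. These compact sets exhaust $\mathbb H$.

## 3. A uniform second moment estimate

Fix $\alpha\in(0,\alpha_*)$ and $n\ge1$. Let $y=e^{as_0}$ with $s_0\le-n$. Let $\psi:[0,\infty)\to[0,\infty)$ be concave and nondecreasing with $\psi(0)=0$. Then $\chi(x)=\psi(x)/x$ is continuous and nonincreasing on $(0,\infty)$. For $0\le\varphi\le\mathbf 1_{K_n}$ put
$$A(dt)=y^{-\zeta}\,\psi(|f_t'(iy)|^\alpha)\,\varphi(f_t(iy))\,dt .$$
We also write $A$ for the total mass. By (5), $\mathbb EA<\infty$.

**Proposition 1.** If $\varphi=\mathbf 1_{K_n}$, then $\mathbb P(A\ge c\,\mathbb EA)\ge c$, where $c>0$ depends only on $\kappa,\alpha,n$.

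*Proof.* Steps 1 and 2 hold for general $\varphi$ and are reused in Section 4.

*Step 1: good times.* Choose $\varepsilon\in(0,a)$ with
$$b:=a\Delta-\varepsilon(\alpha+|2-r|)>0.$$
For $L>0$, let $\mathcal G_\sigma$ be the event that for all $s\in[s_0,\sigma]$,
$$|J_s|\le L+\varepsilon(\sigma-s),\qquad \ell_\sigma-\ell_s\le L+(a\beta+\varepsilon)(\sigma-s).$$
This event is decreasing in $|J|$. Started from $0$, the process $|J|$ is dominated by its stationary version. For the stationary version, $J_{\sigma-u}/u\to0$ and $(\ell_\sigma-\ell_{\sigma-u})/u\to a\beta$ almost surely as $u\to\infty$. Therefore
$$\sup_{s_0,\sigma}P^\alpha(\mathcal G_\sigma^c)\to0\qquad(L\to\infty).\tag{7}$$
Call $t$ *good* if $\omega^{(t)}$ satisfies $\mathcal G_\sigma$ at its final level $\sigma$. Let $A^g$ be the restriction of $A$ to good times. Its density is adapted.

Set $\gamma_s=L+(3a+\varepsilon)n-(a\beta+\varepsilon)s$. Since $|\beta|<1$ and $|d\ell/ds|\le a$,
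$$\ell_\sigma\le\ell_s+\gamma_s\quad\text{on }\mathcal G_\sigma,\qquad\text{for all }|\sigma|\le n,\ s\in[s_0,n].\tag{8}$$

*Step 2: a conditional bound.* Fix $t\ge0$ and $\tau\le n$. Let $A^g_{t,\tau}$ be the $A^g$-mass of the times $t+v>t$ for which $f_v^t(iy)$ has level at most $\tau$.

For such a time, let $(s,J,\ell)$ be the state of its backward path after time $v$. This state depends only on $W^t$. By (8), the density of $A^g$ at $t+v$ is at most
$$y^{-\zeta}\,\psi(e^{\alpha(\ell+\gamma_s)})\,\mathbf 1\{|J|\le L+\varepsilon(n-s)\}.$$
This bound is independent of $\mathcal F_t$. Applying (5) to $W^t$ gives
$$\mathbb E[A^g_{t,\tau}\mid\mathcal F_t]\le C_L\int_{[s_0,\tau]} e^{bs}\,E^\alpha\big[\chi(e^{\alpha(\ell_s+\gamma_s)})\big]\,ds,\tag{9}$$
where $C_L$ does not depend on $y$ or $\psi$.

*Step 3: comparison with the mean.* Now let $\varphi=\mathbf 1_{K_n}$. We have $P^\alpha(|J_\sigma|\le n)\ge\pi_\alpha[-n,n]$. By (7) we can fix $L$ so that the decreasing events $\mathcal E_\sigma=\mathcal G_\sigma\cap\{|J_\sigma|\le n\}$ have probability bounded below. By (5),
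$$\mathbb EA^g\asymp\int_{-n}^nE^\alpha[\chi(e^{\alpha\ell_\sigma});\mathcal E_\sigma]\,d\sigma,\qquad \mathbb EA\le C\int_{-n}^nE^\alpha[\chi(e^{\alpha\ell_\sigma})]\,d\sigma .$$
Positive association gives $\mathbb EA^g\ge c\,\mathbb EA$. Using first (8) and then positive association, we also get
$$\mathbb EA^g\ge c\,E^\alpha[\chi(e^{\alpha(\ell_s+\gamma_s)})]\qquad\text{for every }s\in[s_0,n].$$
Insert this in (9) with $\tau=n$. Since $b>0$, we obtain $\mathbb E[A^g(t,\infty)\mid\mathcal F_t]\le C\,\mathbb EA^g$. Hence
$$\mathbb E(A^g)^2=2\,\mathbb E\int A^g(t,\infty)\,A^g(dt)\le2C(\mathbb EA^g)^2 .$$
The Paley–Zygmund inequality finishes the proof. ∎

## 4. Construction of $m_\alpha$

We prove Theorem A, except for mutual singularity, which is proved in Section 8.

Take $\psi(x)=x$, so that $\chi=1$. Take a continuous $\varphi$ with $0\le\varphi\le\mathbf 1_{K_n}$, and write $A^y$ for $A$. By (5) and (7),
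$$\epsilon_L:=\sup_y\mathbb E(A^y-A^{y,g})\to0\qquad(L\to\infty).$$
Good times that carry mass satisfy $t=\int e^{2as}\cosh^2J_s\,ds\le T_L$ for a constant $T_L$, because $\varepsilon<a$. Thus
$$\sup_y\mathbb EA^y(T_L,\infty)\le\epsilon_L.\tag{10}$$

**Convergence of conditional means.** Let $G^y$ be the measure (6) with $\pi_\alpha(dJ)$ replaced by $\mathbf 1_{s\ge s_0}P^\alpha(J_s\in dJ)$. By (5),
$$\Psi^y_t:=\mathbb E[A^y(t,\infty)\mid\mathcal F_t]=\int|f_t'|^\alpha\,(\varphi\circ f_t)\,dG^y .$$
By (9), the contribution from outside the compact set $\{-S\le s\le n,\ |J|\le L+\varepsilon(n+S)\}$ has mean at most $\epsilon_L+C_Le^{-bS}$.

On compact sets, $G^y\to G_\alpha$ in total variation. The integrand is deterministically bounded there, by the Schwarz–Pick inequality $|f_t'(z)|\le\operatorname{Im}f_t(z)/\operatorname{Im}z$. The same tail bound therefore holds for $G_\alpha$, and
$$\Psi_t^y\to\Psi_t:=\int|f_t'|^\alpha(\varphi\circ f_t)\,dG_\alpha\quad\text{in }L^1.\tag{11}$$

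**Convergence of the measures.** Divide $[0,T]$ into intervals $(t_k,t_{k+1}]$ of length $\delta$. Let $D_k$ and $D_k^g$ be their masses under $A^y$ and $A^{y,g}$. By (4), $(\operatorname{Im}f_v^t(iy))^2\le y^2+2av$. So (9) gives
$$\mathbb E[A^{y,g}(t,t+\delta]\mid\mathcal F_t]\le C_L(y^2+\delta)^{b/(2a)}.$$
Since $\sup_y\mathbb EA^y<\infty$, it follows that
$$\sum_k\mathbb E(D_k^g)^2\le C_L(y^2+\delta)^{b/(2a)}.\tag{12}$$
Orthogonality of martingale differences then gives
$$\mathbb E\Big|A^y[0,T]-\sum_k\mathbb E[D_k\mid\mathcal F_{t_k}]\Big|\le2\epsilon_L+C_L(y^2+\delta)^{b/(4a)}.$$
For fixed $\delta$, the sum converges in $L^1$ as $y\to0$, by (11). Choosing $L$ large and then $\delta$ small shows that $A^y[0,T]$ is Cauchy in $L^1$.

Using countably many $T$ and $\varphi$, we conclude that the measures (1) converge vaguely in probability to an adapted measure $M$. By (3), $M=m_\alpha(dt)\delta_{\eta(t)}(dz)$ for a measure $m_\alpha$. By (12), the limiting increments satisfy
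$$\mathbb E\sum_k(D_k\wedge1)^2\le2\epsilon_L+C_L\delta^{b/(2a)},$$
so $m_\alpha$ has no atoms. By (10) and (11),
$$\mathbb E\Big[\int_{(t,\infty)}\varphi(\eta(u))\,m_\alpha(du)\,\Big|\,\mathcal F_t\Big]=\Psi_t .\tag{13}$$
In particular the intensity is $G_\alpha$.

**Covariance.** Fix $t$, and let $M^t$ be the limit built from $W^t$. Weight $M^t(du,dz)$ by $|f_t'(z)|^\alpha$ and push it forward by $(u,z)\mapsto(t+u,f_t(z))$. The chain rule, applied to (1) along an almost surely convergent subsequence, shows that the result equals $M$ on the open set $(t,\infty)\times H_t$.

By (13), this part already accounts for all the expected mass after time $t$. Hence $M$ does not charge $(t,\infty)\times(\mathbb H\setminus H_t)$. Taking rational $t$ shows that $m_\alpha$ is carried by fresh times, and condition 3 follows.

**The case $\alpha=d$.** By [LR, Theorem 1.1], Minkowski content is continuous and adapted, and a constant multiple of it satisfies (13) with $\alpha=d$. The difference of the two increasing processes is then a continuous martingale of finite variation, so it vanishes. ∎

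As limits in probability, the measures $m_\alpha$ have versions that are jointly measurable in $\alpha$ and $W$. We use these in (2).

## 5. Condition (T) is automatic for $\kappa<4$

For any $\kappa$ and any fresh time $t$, put
$$Z^{(t)}_v=\eta^{t-v}(v)=g_{t-v}(\eta(t))-W_{t-v},\qquad0<v\le t .$$
This path solves (4), starts from $0$ and ends at $\eta(t)$. Its imaginary part increases and is at most $\sqrt{2av}$. The drift of its real part points towards $0$. Therefore
$$|Z_v^{(t)}|\le\operatorname{osc}(W;[t-v,t])+\sqrt{2av}.\tag{14}$$

The next lemma is the only place where $\kappa<4$ is used.

**Lemma 2.** Let $\kappa<4$. There are a compact set $K_*\subset\mathbb H$ and $c_*>0$ such that almost surely, for every $t>0$,
$$\liminf_{\delta\to0}\frac1{\log(1/\delta)}\int_\delta^t\mathbf 1\{Z_v^{(t)}\in\sqrt v\,K_*\}\,\frac{dv}v\ge c_* .$$

*Proof.* Since $1+2a>2$, we can choose $\varepsilon,\varepsilon',c>0$ with
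$$(\tfrac12-\varepsilon)(1+2a)=1+2\varepsilon',\qquad(1+\varepsilon')(1-c)>1+\varepsilon'/2 .$$
Let $\Lambda$ be a large integer, and set $u_j=\Lambda^{-j}$ and $t_j=(\lfloor t/u_j\rfloor-1)u_j$. Then $u_j\le t-t_j<2u_j$ and $u_j/2\le t_{j+1}-t_j\le2u_j$. It suffices to treat $t\in[4u_{j_0},T]$ and $j\ge j_0$, provided $K_*$ and $c_*$ do not depend on $j_0,T$.

*Lifting scales.* Call $j$ *lifting* if $f^{t_j}_{t_{j+1}-t_j}$ maps $\{z\in\mathbb H:|z|\le\Lambda^\varepsilon\sqrt{u_{j+1}}\}$ into $\{\operatorname{Im}z\ge\sqrt{u_j}/L\}$.

The map $f_1$ is continuous on $\overline{\mathbb H}$ and sends an open interval $(-x_-,x_+)$ onto $\eta(0,1]\subset\mathbb H$. Each of $x_\pm$ is the value at time $1$ of a Bessel process of dimension $1+2a$ started from $0$. Hence $\mathbb P(x_\pm\le x)\le Cx^{1+2a}$. By scaling, the image of the closed half-disc is a compact subset of $\mathbb H$ outside an event of probability $C\Lambda^{-1-2\varepsilon'}$. For $\Lambda$ large, and then $L$ large,
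$$\mathbb P(j\text{ is not lifting})\le\Lambda^{-1-\varepsilon'}.$$

For fixed $t$ these events are independent. For $j<n$ they depend on $t$ only through $\lfloor t/u_n\rfloor$, which takes $O(\Lambda^n)$ values. So the probability that some $t$ has fewer than $cn$ lifting indices in $[j_0,n)$ is
$$O\big(\Lambda^n2^n\Lambda^{-(1+\varepsilon')(1-c)n}\big).$$
This is summable in $n$ for large $\Lambda$.

*Calm scales.* Call $j$ *calm* if $\operatorname{osc}(W;[t-3u_j,t])\le\frac12\Lambda^\varepsilon\sqrt{u_j}$. Put $\bar t=(\lfloor t/u_n\rfloor+1)u_n$, and define
$$O_i=u_i^{-1/2}\operatorname{osc}(W;[\bar t-4u_i,\bar t-4u_{i+1}])\quad(j_0\le i<n),\qquad O_n=u_n^{-1/2}\operatorname{osc}(W;[\bar t-4u_n,\bar t]).$$
These variables are independent, and $\mathbb Ee^{O_i}\le C$ for an absolute constant $C$. Moreover,
$$\sum_{j=j_0}^nu_j^{-1/2}\operatorname{osc}(W;[t-3u_j,t])\le\sum_j\sum_{i\ge j}\Lambda^{-(i-j)/2}O_i\le2\sum_iO_i .$$
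So the probability that some $t$ has more than $cn/4$ indices in $[j_0,n]$ that are not calm is $O(\Lambda^nC^ne^{-cn\Lambda^\varepsilon/16})$. This too is summable for large $\Lambda$.

*Conclusion.* By Borel–Cantelli, for all large $n$ and all $t$, at least $cn/2$ indices $j<n$ are lifting with both $j$ and $j+1$ calm. Take $\Lambda^\varepsilon\ge2\sqrt{6a}$. For such $j$, (14) places $Z^{(t)}_{t-t_{j+1}}$ in the half-disc, so $\operatorname{Im}Z^{(t)}_{t-t_j}\ge\sqrt{u_j}/L$. Using (14) again, we get $Z_v^{(t)}\in\sqrt vK_*$ for all $v\in[2u_j,3u_j]$, where
$$K_*=\{|z|\le\Lambda^\varepsilon,\ \operatorname{Im}z\ge1/(2L)\}.$$
Each such $j$ contributes $\log(3/2)$ to the integral. ∎

**Proposition 3.** If $\kappa<4$ and $0<\alpha<\alpha_*$, every Markov $\alpha$-measure satisfies (T).

*Proof.* Fix a compact set $K$, and let $m_K$ be the restriction of $m$ to $\{t:\eta(t)\in K\}$. For small $u>0$ put $y=\sqrt u$ and
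$$X_t=m^t\{v\in[u,2u]:\eta^t(v)\in\sqrt vK_*\},$$
$$\nu_t=m_K\{t+v:\ v\in[u,2u],\ \eta^t(v)\in\sqrt vK_*\}.$$
The sets $\sqrt vK_*$, $v\in[u,2u]$, lie within a fixed hyperbolic distance of $iy$. On them $|f_t'|\asymp|f_t'(iy)|$, by Koebe's distortion theorem. Also $f_t:\mathbb H\to\mathbb H$ does not increase hyperbolic distances.

Hence there are $n$, $C$ and a compact set $K'$, all independent of $u$, such that the variables
$$\xi_t=\mathbf 1_{K_n}(f_t(iy))\min(1,|f_t'(iy)|^\alpha X_t),\qquad \Xi_T=\frac1u\int_0^{T\vee0}\xi_t\,dt$$
satisfy
$$\min(1,\nu_t)\le C\xi_t,\qquad\Xi_\infty\le C\,m[K'].\tag{15}$$

Let $\psi_u(x)=\mathbb E\min(1,xX_0)$, which is concave and nondecreasing. By condition 3,
$$B_u:=\frac1u\int_0^\infty\mathbb E[\xi_t\mid\mathcal F_t]\,dt=\frac1u\int_0^\infty\mathbf 1_{K_n}(f_t(iy))\,\psi_u(|f_t'(iy)|^\alpha)\,dt .$$
By condition 2, $\Xi_{t-2u}$ is $\mathcal F_t$-measurable. Also $\Xi_t\le\Xi_{t-2u}+2$. So for $k>0$,
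$$\mathbb E\,\frac1u\int\mathbf 1\{\Xi_{t-2u}\le k\}\,\mathbb E[\xi_t\mid\mathcal F_t]\,dt=\mathbb E\int\mathbf 1\{\Xi_{t-2u}\le k\}\,d\Xi_t\le k+2 .$$
With (15), this gives
$$\mathbb P(B_u>x)\le\mathbb P(C\,m[K']>k)+(k+2)/x .$$
Thus the family $(B_u)$ is tight. Proposition 1 gives $\mathbb P(B_u\ge c\,\mathbb EB_u)\ge c$ uniformly in small $u$. Therefore $\mathbb EB_u=\mathbb E\,\Xi_\infty$ is bounded, and by (15), for some $u_0>0$,
$$\sup_{u\le u_0}\mathbb E\,\frac1u\int_0^\infty\min(1,\nu_t)\,dt<\infty.\tag{16}$$

Write $\min(1,\nu_t)=\nu_t/\max(1,\nu_t)$. By Fubini, the quantity inside the expectation in (16) is at least
$$\int\frac{m_K(dt)}{\max(1,\,m_K([t-u,t+u]))}\cdot\frac1u\int_u^{2u}\mathbf 1\{v\le t,\ Z_v^{(t)}\in\sqrt vK_*\}\,dv .$$
Integrate this over $u\in[\delta,u_0]$ against $du/(u\log(1/\delta))$, and let $\delta\to0$. We have $\int_{v/2}^vu^{-2}du=1/v$, and $m_K([t-u,t+u])\to m_K\{t\}$ as $u\to0$. By Lemma 2 and Fatou's lemma, $c_*$ times the expectation in (T) is at most the supremum in (16). ∎

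## 6. The possible intensities

From now on $\kappa\in(0,8)$. We treat atoms and diffuse parts together.

A *marked Markov measure* is a random $\sigma$-finite measure $\Pi(dt,d\ell)$ on $\{\text{fresh times}\}\times\mathbb R$ with the following property. Let $\Pi^t$ be the image of its part after time $t$ under
$$(t+u,\ell)\mapsto\big(u,\ \ell-\log|f_t'(\eta^t(u))|\big).$$
Then $(W^t,\Pi^t)$ is independent of $\mathcal F_t$ and has the law of $(W,\Pi)$.

If $m$ is a Markov $\alpha$-measure, then so is its diffuse part, and both
$$m(dt)\,e^{-\alpha\ell}d\ell\qquad\text{and}\qquad\sum_{t:\,m\{t\}>0}\delta_{(t,\ \alpha^{-1}\log m\{t\})}\tag{17}$$
are marked Markov measures.

### The path seen from a marked point

To $(t,\ell)$ attach the path $Z_v^{(t)}$ together with the marks $\ell-\log|f_{t-v}'(Z_v^{(t)})|$. In the level clock this is a path $\omega_s=(s,J_s,\ell_s)$, $-\infty<s\le\sigma$, ending at $(\eta(t),\ell)$. Define a measure on such paths by
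$$Q[F]=\mathbb E\int|\eta(t)|^{-2}F(\omega)\,\Pi(dt,d\ell).$$
For $F_1,F_2\ge0$ we have
$$Q\Big[\int_{-\infty}^\sigma F_1(\omega|_{\le s})\,F_2(\omega|_{[s,\sigma]})\,ds\Big]=Q\Big[F_1(\omega)\int_\sigma^\infty E_{\omega_\sigma}\big[F_2(\omega'|_{[\sigma,\tau]})\big]\,d\tau\Big].\tag{18}$$

To prove this, write $ds=dv/|Z_v^{(t)}|^2$ on the left and change variables to $t_0=t-v$. For fixed $t_0$, the first part of the path is the path attached to a point of $\Pi^{t_0}$. The second part is the flow (4), run for time $t_0$ and driven by the time reversal of $W|_{[0,t_0]}$. This driving function is independent of $(W^{t_0},\Pi^{t_0})$. Changing from $t_0$ back to the level clock absorbs the factor $|\eta(t)|^{-2}$ and gives the right side.

We also need a geometric fact. The conformal radius of $H_{t-v}$ at $\eta(t)$ equals $2e^{as+\ell_\sigma-\ell_s}$. It is at most $4|\eta(t)-\eta(t-v)|$, so it tends to $0$ as $v\to0$. The $s$-derivative of its logarithm is $2a\operatorname{sech}^2J_s$. Hence $\int_{-\infty}^\sigma\operatorname{sech}^2J_s\,ds=\infty$, and so
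$$\operatorname{Leb}\{s\le\sigma:\ |J_s|\le\sqrt{|s|}\}=\infty .$$
For $S'>S>0$ put
$$k_s=\mathbf 1\{-S'\le s\le-S,\ |J_s|\le\sqrt{|s|}\},\qquad F_{S,S'}(\omega|_{\le s})=k_s\exp\Big(-\int_{-\infty}^sk_u\,du\Big).$$
Then, for every path,
$$\int_{-\infty}^\sigma F_{S,S'}(\omega|_{\le s})\,ds\ \uparrow\ 1\qquad(S'\to\infty).\tag{19}$$

### A convolution equation

We use the following theorem of Deny [De]. Let $\vartheta$ be a probability measure on $\mathbb R^2$ whose support generates $\mathbb R^2$ as a closed subgroup. Then every Radon measure $U\ge0$ with $U=U*\vartheta$ is a mixture of measures $e^{\langle p,x\rangle}dx$ with $\int e^{-\langle p,x\rangle}\vartheta(dx)=1$.

**Proposition 4.** Let $\Pi$ be a marked Markov measure, and let $I(dz,d\ell)$ be the expectation of its image under $(t,\ell)\mapsto(\eta(t),\ell)$. Suppose that for some $\lambda_0\in(0,\lambda_c)$,
$$\int_{K_n\times\mathbb R}\min(1,e^{\lambda_0\ell})\,dI<\infty\quad\text{for all }n.\tag{20}$$
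Then there is a measure $\varrho$ on $(0,\lambda_0)$ such that
$$I(dz,d\ell)=\int\varrho(d\lambda)\,G_\lambda(dz)\,e^{-\lambda\ell}d\ell .$$

*Proof. Step 1: for $Q$-almost every path, the zeros of $J$ accumulate at $-\infty$.*

Let $\Phi(s,J,\ell)=h_{\lambda_0}(s,J,\ell)\,\mathbf 1\{|s|\le n,\ |J|\le n,\ \ell\le n\}$. By (20), $Q[\Phi(\omega_\sigma)]<\infty$.

Let $S>2n$, and let $x=(s,J,\ell)$ satisfy $s\le-S$ and $|J|\le\sqrt{|s|}$. Let $\mathcal Z$ be the event that $J$ has no zero in $[s,-S/2]$. The bound on the mean of $T_0$ gives $P_x^{\lambda_0}(\mathcal Z)\le CS^{-1/2}$. The event $\mathcal Z$ is increasing in $|J|$, while $\{|J_\tau|\le n,\ \ell_\tau\le n\}$ is decreasing. Positive association under $P_x^{\lambda_0}$ therefore gives
$$E_x[\Phi(\omega_\tau);\mathcal Z]\le CS^{-1/2}E_x[\Phi(\omega_\tau)] .$$
Apply (18) with $F_1=F_{S,S'}$, once with $F_2=\Phi\mathbf 1_{\mathcal Z}$ and once with $F_2=\Phi$. Letting $S'\to\infty$ and using (19),
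$$Q\big[\Phi(\omega_\sigma);\ J\text{ has no zero in }(-\infty,-S/2]\big]\le CS^{-1/2}Q[\Phi(\omega_\sigma)] .$$
The left side increases with $S$, so it is zero. Since $n$ is arbitrary, the claim follows.

*Step 2: renewal.* Let $\mu=|z|^{-2}I$, written in the coordinates $(s,J,\ell)$. This is the distribution of $\omega_\sigma$ under $Q$. Define a measure $U$ in the variables $(s,\ell)\in\mathbb R^2$ by
$$U(\phi)=\int\mu(dx)\,E_x\big[e^{-T_0}\phi\big((s,\ell)\text{ at the first zero of }J\big)\big],$$
where $T_0$ is the time elapsed until that zero.

Under $P_0:=P_{(0,0,0)}$, let $\mathsf g_\tau$ and $\mathsf d_\tau$ be the last zero of $J$ before $\tau$ and the first zero after $\tau$. Let $N=\mathsf d_{\mathbf e}$, where $\mathbf e$ is an independent exponential variable of mean $1$. Almost surely, $N>\tau$ exactly when $\mathbf e>\mathsf g_\tau$. So we may define a measure $V$ on $\mathbb R^3$ by
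$$V(\phi)=E_0\int_0^\infty e^{-\mathsf g_\tau}\phi(\omega_\tau)\,d\tau=E_0\int_0^N\phi(\omega_\tau)\,d\tau .$$

By Step 1, $Q$-almost every path has a last zero $\mathsf g\le\sigma$, and $\int_{-\infty}^{\mathsf g}e^{-(\mathsf g-s)}ds=1$. Apply (18) with $F_1=1$ and $F_2=\mathbf 1_{s\le\mathsf g}\,e^{-(\mathsf g-s)}\phi(\omega_\sigma)$. The strong Markov property at $T_0$ gives
$$\mu=U*V,\tag{21}$$
with convolution in $(s,\ell)$. Since $\mu$ is Radon and $V\ne0$, the measure $U$ is Radon.

Substituting (21) in the definition of $U$ gives $U=U*\vartheta$, where
$$\vartheta(\phi)=E_0\int_0^\infty e^{-\mathsf g_\tau-(\mathsf d_\tau-\tau)}\phi(\mathsf d_\tau,\ell_{\mathsf d_\tau})\,d\tau=E_0\,\phi(N,\ell_N).$$
The last equality holds because, over each excursion interval $(\mathsf g,\mathsf d)$, both $e^{-\mathsf g-(\mathsf d-\tau)}$ and $e^{-\tau}$ integrate to $e^{-\mathsf g}-e^{-\mathsf d}$.

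*Step 3: solving the equation.* On bounded intervals the law of $J$ is equivalent to Wiener measure. So the support of $\vartheta$ contains the open cone $\{|\ell|<as\}$. By Deny's theorem, $U$ is a mixture of measures $e^{ps-\lambda\ell}\,ds\,d\ell$ with
$$E_0\,e^{-pN+\lambda\ell_N}=1.\tag{22}$$
By (21), $\mu$ is the same mixture of the measures $e^{ps-\lambda\ell}\,V_{p,\lambda}(dJ)\,ds\,d\ell$, where
$$V_{p,\lambda}(\phi)=E_0\int_0^Ne^{-p\tau+\lambda\ell_\tau}\phi(J_\tau)\,d\tau .$$
The integral $\int\min(1,e^{\lambda_0\ell})e^{-\lambda\ell}d\ell$ is finite only for $0<\lambda<\lambda_0$. By (20), only these values of $\lambda$ occur.

For such $\lambda$, equation (22) has at most one solution $p$, by monotonicity. Since $E_0h_\lambda(\omega_N)=P_0^\lambda(N<\infty)=1$, that solution is $p=-a\zeta(\lambda)$. Under $P_0^\lambda$, the time $N$ is a regeneration time of finite mean. The cycle formula for the invariant law gives
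$$V_{p,\lambda}(\phi)=E^\lambda_0\int_0^N(\phi\cosh^{-r})(J_\tau)\,d\tau=E_0^\lambda[N]\;\pi_\lambda(\phi\cosh^{-r}).$$
Multiplying by $|z|^2=e^{2as}\cosh^2J$ and comparing with (6) finishes the proof. ∎

**Corollary 5.** If $0<\alpha<\lambda_c$ and a Markov $\alpha$-measure has locally finite intensity, then this intensity is $cG_\alpha$ for some $c\ge0$.

*Proof.* Apply Proposition 4 to the first measure in (17), with $\lambda_0\in(\alpha,\lambda_c)$. Whenever $\alpha'<\alpha<\alpha''$, the function $\mathbf 1_{K_n}(z)\min(e^{\alpha'\ell},e^{\alpha''\ell})$ is $I$-integrable. Hence $\varrho$ is carried by $(\alpha',\alpha'')$, and so $\varrho=c\delta_\alpha$. ∎

## 7. Proofs of Theorem B and Corollary C

Condition (T) holds, either by assumption or by Proposition 3.

**The diffuse part.** By (T), the diffuse part $m^{\rm diff}$ has locally finite intensity. By Corollary 5 this intensity is $cG_\alpha$. Condition 3 then shows that $m^{\rm diff}$ satisfies (13) with right side $c\Psi_t$. So for $\varphi\in C_c(\mathbb H)$,
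$$t\mapsto\int_{(0,t]}\varphi(\eta(u))\,(m^{\rm diff}-c\,m_\alpha)(du)$$
is a continuous martingale of finite variation. It vanishes, and $m^{\rm diff}=c\,m_\alpha$.

**The atoms.** Apply Proposition 4 to the second measure in (17), with $\lambda_0=\alpha$. Substitute $x=e^{\alpha\ell}$ and $\lambda=\theta\alpha$. We find that the points $(\eta(t_i),x_i)$ have intensity
$$\int_{(0,1)}\rho(d\theta)\,G_{\theta\alpha}(dz)\,x^{-1-\theta}dx\tag{23}$$
for some measure $\rho$. It is unique, by uniqueness of Laplace transforms.

We have $\int_0^\infty\min(1,x)x^{-1-\theta}dx=1/(\theta(1-\theta))$. Also $G_\lambda(K_n)$ is bounded above and away from $0$ for $\lambda\in[0,\alpha]$. So the atomic part of (T) is equivalent to the stated condition on $\rho$.

Let $\phi\ge0$ be bounded and measurable, with compact support in $\mathbb H\times(0,\infty)$. Put
$$\mathcal N_t(\phi)=\sum_{t_i\le t}\phi(\eta(t_i),x_i),\qquad\Gamma_t(\phi)=\int_{u\le t}\phi(\eta(u),x)\,\Gamma(du,dx).$$
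By condition 3, (23) and (13), the increments of both processes after time $t$ have conditional mean
$$\int\rho(d\theta)\iint\phi(f_t(z),x)\,|f_t'(z)|^{\theta\alpha}\,G_{\theta\alpha}(dz)\,x^{-1-\theta}dx .$$
Thus $\mathcal N_t(\phi)-\Gamma_t(\phi)$ is a martingale, also in the usual augmentation of $(\mathcal F_t)$. Since $\Gamma_t$ is continuous,
$$\mathcal L_t=\exp\big(-\mathcal N_t(\phi)+\Gamma_t(1-e^{-\phi})\big)$$
is a local martingale of finite variation. It is bounded when stopped at the first time $\Gamma_t(1-e^{-\phi})$ reaches a level $k$.

Let $\xi$ be a bounded function of $W$ that vanishes unless $\Gamma_\infty(1-e^{-\phi})<k$. By Itô's representation theorem, $\mathbb E[\xi\mid\mathcal F_t]$ is a continuous martingale, so its covariation with $\mathcal L$ is zero. Optional stopping gives $\mathbb E[\xi\mathcal L_\infty]=\mathbb E\xi$. Letting $k\to\infty$,
$$\mathbb E\big[e^{-\mathcal N_\infty(\phi)}\mid W\big]=e^{-\Gamma_\infty(1-e^{-\phi})}.$$
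This is the Laplace functional of the stated Poisson process, because $\eta$ is injective on fresh times.

**The converse.** Given $(c,\rho)$, construct $m$ as in the theorem, and use the filtration generated by $W$ and $m$. The computation after (23) gives (T), hence condition 1. Condition 2 holds by construction.

Given $W$, the atoms before and after time $t$ are independent. Put $D=|f_t'(\eta^t(u))|$ and $x=D^\alpha x'$. Then
$$m_{\theta\alpha}(t+du)\,x^{-1-\theta}dx=m^t_{\theta\alpha}(du)\,(x')^{-1-\theta}dx' .$$
So the atoms of $m^t$ are conditionally Poisson, with the intensity (2) built from $W^t$. This gives condition 3. ∎

**Proof of Corollary C.** (a) Suppose $\rho\ne0$. Then $m$ has atoms with positive probability and is not determined by $\eta$. Its intensity is not locally finite, because $\int_0^\infty x^{-\theta}dx=\infty$.

(b) We have $G_\lambda(RK)=R^{2-\zeta(\lambda)}G_\lambda(K)$. Scale covariance of $cG_\alpha$ and of (23) therefore forces $\lambda+\zeta(\lambda)=2$ for $\lambda=\alpha$ if $c>0$, and for $\lambda=\theta\alpha$ for $\rho$-almost every $\theta$. This equation reads $(r-1)(r-4a)=0$. Since $4a>2a+\frac12$, it forces $r=1$, that is, $\lambda=d$. The assertions follow. ∎

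## 8. Mutual singularity and sharpness

Let $m$ be a Markov $\alpha$-measure with locally finite intensity, for any $\alpha>0$. Define $Q_m$ like $Q$, with $m$ in place of $\Pi$. Paths now record only the increments of $\ell$. The proof of (18) gives the same identity for $Q_m$, with an extra factor $e^{\alpha(\ell'_\tau-\ell'_\sigma)}$ inside the expectation on the right. Call this identity (18′).

Suppose first that $\alpha<\lambda_c$. By Corollary 5, the endpoint of the path has distribution $c\,e^{-a\zeta s}\cosh^{-r}(J)\,\pi_\alpha(dJ)\,ds$ under $Q_m$. Taking $F_1=1$ in (18′) and changing measure gives
$$Q_m\Big[\int_{-\infty}^\sigma F(\omega|_{[s,\sigma]})\,ds\Big]=c\iint_{s<\tau}e^{-a\zeta\tau}E^\alpha_{\rm stat}\big[\cosh^{-r}(J_\tau)F(\omega|_{[s,\tau]})\big]\,ds\,d\tau,$$
where $J$ is stationary on the right. Consequently:

$(*)$ The distribution of $(J_{\sigma-u})_{u\ge0}$ under $Q_m$ is absolutely continuous with respect to the stationary $P^\alpha$-law.

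**Mutual singularity.** By $(*)$ and the ergodic theorem, $(\ell_\sigma-\ell_s)/|s|\to a\beta(\alpha)$ as $s\to-\infty$, for $m_\alpha$-almost every $t$. Since $\beta$ is strictly increasing, this completes the proof of Theorem A. ∎

**Proof of Theorem D for $\alpha_*\le\alpha<\lambda_c$.** Suppose $c>0$, and put
$$R_s=(2-\zeta)as+\alpha(\ell_\sigma-\ell_s).$$
Run the stationary diffusion backwards, and observe it at its successive returns to $0$ after visits to $\{\pm1\}$. At these times $R$ is a nondegenerate random walk with integrable steps. The mean step is $-a\Delta\ge0$ times the mean cycle length. By $(*)$, for $m$-almost every $t$, we have $\limsup_{s\to-\infty}R_s=\infty$ along the zeros of $J$.

Take $\varphi\in C_c(\mathbb H)$ nonnegative and equal to $1$ within hyperbolic distance $1$ of $K_1$. Define $\Psi_t$ by the integral in (11). By condition 3, $\Psi$ is a nonnegative supermartingale, so it is almost surely bounded on the rationals. By Fatou's lemma it is lower semicontinuous, so it is almost surely bounded on $[0,\infty)$.

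Now suppose $\eta(t)\in K_1$, and suppose the backward time $v$ corresponds to a level $s$ with $J_s=0$. Then $f_{t-v}(ie^{as})=\eta(t)$. Integrate over the unit hyperbolic ball around $ie^{as}$, and use the Koebe and Schwarz–Pick inequalities. This gives $\Psi_{t-v}\ge c'e^{R_s}$. Since $\Psi$ is bounded, $m[K_1]=0$ almost surely. This contradicts $c>0$. ∎

**Proof of Theorem D for $\alpha\ge\lambda_c$.** As $\lambda\uparrow\lambda_c$ we have $\beta(\lambda)\to1$. Choose $\lambda<\lambda_c$ and $\beta_1$ with $\beta_0<\beta_1<\beta(\lambda)$. Put
$$\Phi(s,J)=e^{a\zeta(\lambda)s}\cosh^{r(\lambda)}(J)\,\mathbf 1\{|s|\le n,\ |J|\le n\},$$
so that $Q_m[\Phi(\omega_\sigma)]<\infty$. For a path on $[s,\tau]$, let $\mathcal E$ be the event $\{\ell_\tau-\ell_s\le a\beta_1|s|\}$.

Start at a level $s\le-S$ with $|J_s|\le\sqrt{|s|}$. Under $P^\lambda$, the process $J$ hits $0$ within time $o(|s|)$ with probability tending to one. The ergodic theorem then gives
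$$P^\lambda\big(\mathcal E\ \big|\ |J_\tau|\le n\big)\le\epsilon_S,$$
where $\epsilon_S\to0$ as $S\to\infty$, uniformly in such starting points and in $|\tau|\le n$. A further tilt by $e^{(\alpha-\lambda)(\ell_\tau-\ell_s)}$ can only lower this conditional probability. So (18′) gives
$$Q_m\Big[\Phi(\omega_\sigma)\int_{-\infty}^\sigma F_{S,S'}(\omega|_{\le s})\,\mathbf 1_{\mathcal E}(\omega|_{[s,\sigma]})\,ds\Big]\le\epsilon_S\,Q_m[\Phi(\omega_\sigma)].\tag{24}$$

On the other hand, (3) and the distortion theorem give, with a random constant $C$ and an absolute constant $C'$,
$$e^{\ell_\sigma-\ell_s}=|f'_{t-v}(Z_v^{(t)})|\le C\,(\cosh J_s)^{C'}e^{a\beta_0|s|}\qquad(s\le0).$$
Thus, for $Q_m$-almost every path, $\mathcal E$ holds at all sufficiently negative $s$ with $|J_s|\le\sqrt{|s|}$. By (19), the left side of (24) tends to $Q_m[\Phi(\omega_\sigma)]$ as $S'\to\infty$ and then $S\to\infty$. Hence $Q_m[\Phi(\omega_\sigma)]=0$ for every $n$, and $m=0$. ∎
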